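\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BC}{\mathcal{B}^{\mathbb{C}}}
\newcommand{\NB}{\mathcal{N}}

\begin{document}
\title[Universal real flows and a spectral criterion]{Universal real flows: self-products of small mean dimension and a spectral criterion}
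\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d>0$ we exhibit a compact invariant set of one-Lipschitz band-limited functions on the real line which has mean dimension $d$ and whose countable self-product contains every real flow. This solves a problem of Jin, Qiao and Tu. The value $d=0$ cannot occur, and no solution is convex. We then determine all universal products of symmetric convex compact invariant sets, in particular all universal products of Bernstein spaces with arbitrary compact spectra. The criterion is arithmetic: bands covering the whole line may fail it, while bands of density zero may satisfy it. It also gives the sharp spectral form of the Bebutov--Kakutani theorem. The embedding is nonlinear and moves a signal to another frequency band by means of its complex zeros. Finally, we compute the mean dimension of the Bernstein space of every compact set.
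\end{abstract}
\maketitle

\section{Main results}
The subject of this paper is the size and the shape of \textit{universal real flows} made of functions on the line. A \textbf{real flow} $(X,\R,T)$ is a continuous action $T$ of $\R$ on a compact metric space $X$. A \textbf{morphism} is a continuous equivariant mapping, and an \textbf{embedding} is an injective morphism. A real flow is \textbf{universal} if every real flow embeds in it.

We use the notation of \cite{JQT}. Bounded continuous functions on $\R$ carry the translation $\sigma_tf=f(\cdot+t)$ and the distance
$$D(f,g)=\sum_{n=1}^\infty2^{-n}\|f-g\|_{L^\infty([-n,n])}.$$
The action on a space of functions, or on a product of such spaces, is always $\sigma$. We write $C(\R)$ for the continuous functions $\R\to[-1,1]$ and $L(\R)$ for the compact set of one-Lipschitz members of $C(\R)$. The \textbf{spectrum} $\spec(f)$ of a bounded function is the support of its distributional Fourier transform, normalized so that $e_\xi(t)=e^{2\pi i\xi t}$ has spectrum $\{\xi\}$. For a compact set $K\subset\R$ the \textbf{Bernstein space} $\BC(K)$ consists of the continuous $f:\R\to\C$ with $\|f\|_\infty\le1$ and $\spec(f)\subset K$, and $\B(K)$ consists of its real-valued members. Both are compact. We put $\pm K=K\cup(-K)$ and denote Lebesgue measure by $|K|$.

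\medskip

Gutman and Jin \cite{GJ} proved that $\prod_{n}\B([-n,n])$ is universal, and Jin and Tu \cite{JT} proved the same for $L(\R)^\N$. The factors of the first product have unbounded mean dimension, and those of the second have infinite mean dimension. Jin, Qiao and Tu obtained factors of bounded mean dimension.

\begin{theorem}[{\cite[Theorem 1.5]{JQT}}]\label{jqt}
If $0<\alpha<\beta$, then
$$\prod_{m=0}^{\infty}\prod_{n=0}^m\big(\B(\pm[n\alpha,n\alpha+\beta])\cap L(\R)\big)$$
is universal.
\end{theorem}

This space is not a self-product, and the following problem was left open in \cite{JQT}.
\begin{itemize}\item
Can $F^\N$ be universal for an explicit compact invariant set $F\subset C(\R)$ with $\mdim(F)<\infty$?
\end{itemize}
We solve it for all possible values of the mean dimension. For $d>0$ let
$$\NB_d=\bigcup_{a\ge0}\big(\B(\pm[a,a+d/2])\cap L(\R)\big).$$
Thus a function in $L(\R)$ belongs to $\NB_d$ if any two nonnegative points of its spectrum differ by at most $d/2$.

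\begin{theorem}[Main theorem 1]\label{main1}
For every $d>0$ the set $\NB_d$ is compact and invariant, $\mdim(\NB_d)=d$, and $(\NB_d)^\N$ is universal. More generally, $\prod_n\NB_{d_n}$ is universal whenever $\sum_nd_n=\infty$. No product $\prod_nX_n$ of real flows with $\sum_n\mdim(X_n)<\infty$ is universal.
\end{theorem}

In all of these results every frequency is available in infinitely many factors, so that linear filters produce the embedding. This leaves a more basic question.
\begin{itemize}\item
Exactly which products of Bernstein spaces, or of spaces like $L(\R)$, are universal?
\end{itemize}
By a \textbf{convex flow} we mean a nonempty compact convex invariant set $F\subset C(\R)$. It is \textbf{symmetric} if $F=-F$. Examples are $L(\R)$, $\B(K)$ and their intersections. The \textbf{inner spectrum} $U(F)$ is the union of the interiors of all compact sets $K=-K$ such that
$$c+\epsilon\B(K)\subset F\quad\text{for some constants }c\in\R,\ \epsilon>0.$$
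We call an open set $V\subset\R$ \textbf{generating} if for every $\xi>0$ the set
$$\{k\in\Z:\ k\ge1,\ k\xi\in V\}$$
is nonempty and has greatest common divisor $1$. Below, $[0,1]^0$ is a point and $[0,1]^\infty$ is the Hilbert cube.

\begin{theorem}[Main theorem 2]\label{main2}
Let $(F_n)$ be a finite or countable family of symmetric convex flows, and let $m\in\{0,1,2,\dots,\infty\}$. The following are equivalent:
\begin{enumerate}
\item Every real flow whose fixed-point set embeds topologically in $[0,1]^m$ embeds in $\prod_nF_n$.
\item The set $\bigcup_nU(F_n)$ is generating, and $0\in U(F_n)$ for at least $m$ indices $n$.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds without symmetry.
\end{theorem}

For $m=\infty$, assertion (1) is universality. The theorem therefore contains the results of \cite{GJ,JT} and Theorem \ref{jqt}, together with a converse.

\begin{corollary}\label{corbern}
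Let $K_n=-K_n$ be compact subsets of $\R$. Then $\prod_n\B(K_n)$ is universal if and only if $\bigcup_n\operatorname{int}K_n$ is generating and $0\in\operatorname{int}K_n$ for infinitely many $n$. The same holds for $\prod_n(\B(K_n)\cap L(\R))$.
\end{corollary}

For instance, the product in Theorem \ref{jqt} is not universal when $\alpha=\beta$, although its bands cover $\R$. On the other hand, the sets $K_n=[-1/n,1/n]\cup\pm[n^{3/2},n^{3/2}+\beta]$ give a universal product for every $\beta>0$ (Remark \ref{examples}).

For the single factor $L(\R)$ and $m=1$, Theorem \ref{main2} gives the Lipschitz refinement of the Bebutov--Kakutani theorem due to Gutman, Jin and Tsukamoto \cite{GJT}. That result has since been extended to $\R^k$ \cite{GHT} and to connected Lie groups \cite{GHO}. For real flows, Theorem \ref{main2} identifies every symmetric convex flow that can replace $L(\R)$ in it. In particular, it determines how much regularity can be imposed.

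\begin{corollary}\label{corsmooth}
Let $M_1,M_2,\dots$ be positive numbers and let $F$ be the set of smooth $f\in C(\R)$ with $\|f^{(j)}\|_\infty\le M_j$ for all $j\ge1$. Every real flow whose fixed-point set embeds in $[0,1]$ embeds in $F$ if and only if $M_j^{1/j}\to\infty$.
\end{corollary}

Symmetry cannot be omitted from $(1)\Rightarrow(2)$ in general (Remark \ref{symmetry}), but it can be omitted for self-products. It follows that the problem of Jin, Qiao and Tu has no convex solution.

\begin{theorem}\label{convex}
For a convex flow $F$ the following are equivalent:
\begin{enumerate}
\item $F^\N$ is universal.
\item $U(F)$ is generating and contains $0$.
\item $L(\R)$ embeds in $F$.
\end{enumerate}
If they hold, then $\mdim(F)=\infty$.
\end{theorem}

Our last result extends the dimension formulas and the real classification of \cite[Theorem 1.8]{JQT} from intervals to all compact sets, including Cantor sets of positive measure.

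\begin{theorem}[Main theorem 3]\label{main3}
For every compact $K\subset\R$,
$$\mdim(\BC(K))=2|K|,\qquad\mdim(\B(K))=|K\cap(-K)|.$$
The flows $\B(K)$ and $\B(K')$ are topologically conjugate if and only if $K\cap(-K)=K'\cap(-K')$.
\end{theorem}

Section 2 collects the tools. Theorem \ref{main3} is proved in Section 3 and Theorem \ref{main1} in Section 4. Section 5 constructs the embedding in Theorem \ref{main2}. Section 6 proves the converse, and with it Theorem \ref{convex} and the corollaries. Section 7 contains examples and remarks on sharpness.

\section{Preliminaries for mean dimension and Fourier analysis}
A continuous mapping on a compact metric space $(X,\mathsf d)$ is an $\epsilon$-embedding if its fibres have diameter less than $\epsilon$. Let $\Widim_\epsilon(X,\mathsf d)$ be the least dimension of a finite polyhedron into which $X$ has an $\epsilon$-embedding. For a real flow put $\mathsf d_r(x,y)=\max_{0\le t\le r}\mathsf d(T_tx,T_ty)$ and
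$$\mdim(X)=\lim_{\epsilon\to0}\lim_{r\to\infty}\frac{\Widim_\epsilon(X,\mathsf d_r)}{r}.$$
By subadditivity, the inner limit is also the infimum over $r>0$. The value $\mdim(X)$ equals the mean dimension of the time-one map \cite{GJ2}. We use the following known facts.
\begin{itemize}
\item[(M1)] Mean dimension is monotone under embeddings, and $\mdim(\prod_nX_n)\le\sum_n\mdim(X_n)$ for countable products \cite{LW}.
\item[(M2)] The closed unit ball of an $N$-dimensional real normed space has $\Widim_\epsilon$ equal to $N$ for $0<\epsilon<1$ \cite[Section 1.1]{G}.
\item[(M3)] If $\#(X,\mathsf d_r,\epsilon)$ is the least number of sets of $\mathsf d_r$-diameter at most $\epsilon$ covering $X$, then by \cite[Theorem 4.2]{LW}
$$\mdim(X)\le\liminf_{\epsilon\to0}\limsup_{r\to\infty}\frac{\log\#(X,\mathsf d_r,\epsilon)}{r\log(1/\epsilon)}.$$
\item[(M4)] $\mdim(\BC([a,b]))=2(b-a)$ and $\mdim(\B([-c,c]))=2c$ \cite[Theorem 1.8]{JQT}.
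\end{itemize}

\medskip

We write $\hat\phi(\xi)=\int\phi(t)e^{-2\pi i\xi t}dt$. A \textbf{filter} is a function $\phi$ such that $\hat\phi$ is smooth and compactly supported. The next facts are classical (see \cite{Schwartz,Levin} and \cite[Section 2]{GT}). In them $f$ is bounded and continuous.
\begin{itemize}
\item[(F1)] For a filter $\phi$ we have $\spec(\phi*f)\subset\supp\hat\phi\cap\spec(f)$. If $\hat\phi=1$ near $\spec(f)$, then $\phi*f=f$. If $\phi*f=0$, then $\hat\phi$ vanishes on $\spec(f)$. The function $f$ is constant if and only if $\spec(f)\subset\{0\}$. For functions with compact spectra, $\spec(fg)\subset\spec(f)+\spec(g)$.
\item[(F2)] (Paley--Wiener) $\spec(f)\subset[a,b]$ if and only if $f$ extends to an entire function and $e^{-\pi i(a+b)z}f(z)$ has exponential type at most $\pi(b-a)$. In that case $|f(z)|\le\|f\|_\infty e^{A|\im z|}$ with $A=2\pi\max(|a|,|b|)$. By Vitali's theorem, convergence in $\BC([a,b])$ is therefore locally uniform on $\C$.
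\item[(F3)] (Bernstein) If $\spec(f)\subset[-c,c]$, then $\|f'\|_p\le2\pi c\|f\|_p$ for $p=1,\infty$.
\end{itemize}
Convolution with an integrable function is equivariant, and it is continuous on uniformly bounded sets. By (F1), finitely many functions with spectra in prescribed disjoint compact sets can be recovered from their sum. By (F3), $L(\R)$ contains a positive multiple of each $\B([-c,c])$, so that $\mdim(L(\R))=\infty$.

If $(X,\R,T)$ is a real flow and $g:X\to[-1,1]$ is continuous, we put $g_x(t)=g(T_tx)$. The mapping $x\mapsto g_x$ is continuous and equivariant.

\medskip

A convex flow $F$ contains a constant function by the Markov--Kakutani theorem. It is weak$^*$ compact in $L^\infty(\R)$. Hence the Hahn--Banach theorem gives, for bounded continuous real $g$,
\begin{equation}\label{HB}
g\in F\quad\Longleftrightarrow\quad\int ug\le\sup_{f\in F}\int uf\quad\text{for all real }u\in L^1(\R).
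\end{equation}
The same holds for $F-F$. In particular, $\rho*f\in F$ whenever $f\in F$ and $\rho$ is a probability density.

\begin{lemma}\label{patch}
If $F$ is a convex flow and $K=-K$ is a compact subset of $U(F)$, then $c+\epsilon\B(K)\subset F$ for some $c\in\R$ and $\epsilon>0$.
\end{lemma}
\begin{proof}
If $K$ is empty, this says that $F$ contains a constant. Otherwise cover $K$ by the interiors of symmetric compact sets $K_1,\dots,K_N$ with $c_j+\epsilon_j\B(K_j)\subset F$. Choose real even filters $\phi_j$ with $\supp\hat\phi_j\subset K_j$ and $\sum_j\hat\phi_j=1$ near $K$. For small $\epsilon$ and all $f\in\B(K)$, each function $c_j+N\epsilon\,\phi_j*f$ lies in $F$. Their average is $N^{-1}\sum_jc_j+\epsilon f$.
\end{proof}

\section{Mean dimension of Bernstein spaces}
This section proves Theorem \ref{main3}. A nowhere dense spectrum supports no nonzero filter, so the interpolation argument of \cite{JQT} does not apply. We instead obtain a lower bound at one fixed scale, which survives decreasing intersections. Since real functions have symmetric spectra, we may assume $K=-K$ in the real case.

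Suppose first that $K=-K$ is a finite union of disjoint compact intervals. Filtering embeds $\B(K)$ in the product of the spaces $\BC(I)$, over the components $I\subset(0,\infty)$ of $K$, and of $\B(I_0)$, if $K$ has a component $I_0\ni0$. Hence $\mdim(\B(K))\le|K|$ by (M1) and (M4).

The $r$-periodic members of $\B(K)$ form the unit ball of a real normed space of dimension $\#(K\cap r^{-1}\Z)=r|K|+O(1)$. On this ball $D_r$ is the distance given by the supremum norm. By (M2), $\lim_r\Widim_{1/2}(\B(K),D_r)/r\ge|K|$. This limit is an infimum, so
\begin{equation}\label{width}
\Widim_{1/2}(\B(K),D_r)\ge r|K|\qquad\text{for every }r>0.
\end{equation}

Now let $K=-K$ be any compact set, and put $K_j=K+[-1/j,1/j]$. Each $K_j$ is a finite union of intervals, $|K_j|\to|K|$, and the compact sets $\B(K_j)$ decrease to $\B(K)$. Thus $\mdim(\B(K))\le|K|$. Fix $r$ and a $1/2$-embedding of $(\B(K),D_r)$ in a polyhedron $P$. It extends continuously to a neighbourhood of $\B(K)$ in $\B(K_1)$. By compactness, the extension is defined and is a $1/2$-embedding on $\B(K_j)$ for large $j$. Applying \eqref{width} to $K_j$ gives $\dim P\ge r|K_j|\ge r|K|$. Hence $\mdim(\B(K))=|K|$.

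The complex case is the same. For a finite union of intervals, $\BC(K)$ embeds in the product of $\BC(I)$ over all components, and its $r$-periodic members form a ball of real dimension $2\#(K\cap r^{-1}\Z)$.

Finally, let $\B(K)$ and $\B(K')$ be conjugate, with $K$ and $K'$ symmetric. Comparing the dimensions of the sets of $1/\xi$-periodic points gives $\#(K\cap\xi\Z)=\#(K'\cap\xi\Z)$ for all $\xi>0$. Taking $\xi$ large shows that $0\notin K\triangle K'$. If some $\xi>0$ belonged to $K\triangle K'$, we could replace it by its largest integer multiple in $K\triangle K'$, and then the two counts would differ by $2$. So $K=K'$. The converse is trivial.\qed

\section{Universality of $(\NB_d)^\N$}
This section proves Theorem \ref{main1}. The embedding is a bank of filters, as in \cite{GJ,JQT}. What has to be added is that all the bands fit into one compact set without any increase in mean dimension.

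\begin{lemma}
The invariant set $\NB_d$ is compact.
\end{lemma}
\begin{proof}
We use a form of Bohr's inequality. Fix a filter $\phi$ with $\hat\phi(0)=1$ and $\supp\hat\phi\subset(-1,1)$. If $f\in L(\R)$ has no spectrum in $(-a,a)$, then $\int f(t-s/a)\phi(s)ds=0$. Therefore
\begin{equation}\label{bohr}
|f(t)|=\Big|\int\big(f(t)-f(t-s/a)\big)\phi(s)\,ds\Big|\le\frac1a\int|s\phi(s)|\,ds.
\end{equation}
Let $f_j\in\B(\pm[a_j,a_j+d/2])\cap L(\R)$. Along a subsequence, $f_j\to f\in L(\R)$ and $a_j\to a\in[0,\infty]$. If $a<\infty$, then $\spec(f)\subset\pm[a,a+d/2]$. If $a=\infty$, then $f=0$ by \eqref{bohr}.
\end{proof}

\begin{lemma}
$\mdim(\NB_d)=d$.
\end{lemma}
\begin{proof}
The set $\NB_d$ contains a positive multiple of $\B([-d/2,d/2])$, so $\mdim(\NB_d)\ge d$.

For the upper bound we count coverings. Let $0<c<c'$, and let $\phi$ be a filter with $\hat\phi=1$ near $[-c,c]$ and $\supp\hat\phi\subset(-c',c')$. Poisson summation gives
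$$f(t)=\frac1{2c'}\sum_{k\in\Z}f\Big(\frac k{2c'}\Big)\phi\Big(t-\frac k{2c'}\Big),\qquad f\in\B([-c,c]).$$
Since $\phi$ decreases rapidly, there is $C_0\ge1$ such that for each $\epsilon\in(0,1)$ some $r_0$, independent of $r$, has the following property. If the samples of $f,g\in\B([-c,c])$ in $[-r_0,r+r_0]$ differ by at most $\epsilon/C_0$, then $D_r(f,g)\le\epsilon$. Consequently
\begin{equation}\label{cover}
\limsup_{r\to\infty}\frac1r\log\#(\B([-c,c]),D_r,\epsilon)\le2c'\log(3C_0/\epsilon).
\end{equation}

Fix $\delta>0$ and take $c=d/4+2\delta$, $c'=c+\delta$. Choose a filter $\kappa$ with $\hat\kappa=1$ near $[-c+\delta,c-\delta]$ and $\supp\hat\kappa\subset[-c,c]$. Let $f\in\B(\pm[a,a+d/2])$. If $a\le4\delta$, then $f\in\B([-2c,2c])$. If $a>4\delta$, choose $b\in\delta\Z$ with $|b-a-d/4|\le\delta$. Then $b>c$ and
$$f=2\re(e_bh),\qquad h=\kappa*(e_{-b}f),\qquad\re h,\ \im h\in\|\kappa\|_1\B([-c,c]).$$
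The mapping $h\mapsto2\re(e_bh)$ is $2$-Lipschitz for $D_r$, whatever $b$ is.

For a given $\epsilon$, by \eqref{bohr}, the members of $\NB_d$ with sufficiently large $a$ form a single set of $D_r$-diameter at most $\epsilon$ for all $r$. The other members involve finitely many values of $b$, independently of $r$. Apply \eqref{cover} to $\B([-2c,2c])$ and to the two real components of $h$. We obtain
$$\limsup_{r\to\infty}\frac1r\log\#(\NB_d,D_r,\epsilon)\le4c'\log(C/\epsilon)$$
with $C$ independent of $\epsilon$. By (M3), $\mdim(\NB_d)\le4c'=d+12\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose $\sum_nd_n=\infty$. Split $\N$ into consecutive finite blocks $N_1,N_2,\dots$ with $\sum_{n\in N_l}d_n/2>l$. We can then choose $a_n\ge0$ so that the interiors of the sets $K_n=\pm[a_n,a_n+d_n/2]$, $n\in N_l$, cover $[-l,l]$. Let $\phi_n$ be a real even filter such that $\hat\phi_n$ is supported in $K_n$ and positive on its interior. Scale it so that $\|\phi_n\|_1\le1$ and $\|\phi_n'\|_1\le1$.

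Given a real flow $X$, take a sequence of continuous functions $g^l:X\to[-1,1]$ which separates points and in which each term is repeated infinitely often. Define
$$\Phi_n(x)=\phi_n*g^l_x\in\NB_{d_n}\qquad(n\in N_l).$$
If $\Phi_n(x)=\Phi_n(y)$ for all $n$, then $\spec(g^l_x-g^l_y)$ misses $[-l,l]$ for every $l$, by (F1). Because of the repetitions, all these spectra are empty, and so $x=y$. Thus $(\Phi_n)$ is an embedding.

The last assertion of the theorem follows from (M1), since $\mdim(L(\R))=\infty$.
\end{proof}

\section{Construction of an embedding mapping}
\subsection{Overview}
This section proves $(2)\Rightarrow(1)$ in Theorem \ref{main2}. Throughout, $(F_n)$ are convex flows, not necessarily symmetric, and $V=\bigcup_nU(F_n)$ is generating.

Filters reduce the problem to signals in a band $I$, which may be disjoint from $V$. Multiplication by $e_\xi$ would move the band, but it is not equivariant. We instead place a pulse with the desired spectrum at each complex zero of the signal. This loses information only on the set of pure exponentials
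$$E(I)=\{\alpha e_\xi:\ \alpha\in\C,\ |\alpha|\le1,\ \xi\in I\},$$
and it uses only the fact that $V$ has infinite measure. The pure exponentials are then distinguished by their harmonics, and here the arithmetic condition enters. Both operations can be performed at arbitrarily high frequencies, so countably many of them can be superposed.

Zeros of band-limited functions were used to encode tilings by Gutman, Qiao and Tsukamoto \cite{GQT}, and continuous weighted sums over zeros occur in the work of Gutman and Wang \cite{GW}. The division argument in Lemma \ref{pulses} is the classical way to show that a measure carried by a sparse set has no long spectral gap (compare \cite{Levin}).

\subsection{Embedding $\BC(I)$ in $\BC(J)$ up to pure exponentials}
\begin{proposition}\label{transfer}
Let $I,J$ be compact intervals with $|J|>8|I|$. There is a morphism $\Psi:\BC(I)\to\BC(J)$ such that $\Psi(f)=\Psi(g)$ implies $f=g$ or $f,g\in E(I)$.
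\end{proposition}

We regard members of $\BC(I)$ as entire functions, with $|f(z)|\le e^{A|\im z|}$ as in (F2). A \textbf{weight} is a continuous function $q:\BC(I)\times\C\to\C$ such that
$$q(\sigma_tf,z)=q(f,z+t)\quad(t\in\R),\qquad|q(f,z)|\le\max_{|w-z|\le2}|f(w)|.$$
Let $\ord_zf$ be the order of vanishing of $f$ at $z$, with the convention that it is $0$ everywhere when $f\equiv0$. A weight defines discrete measures on $\C$:
$$\mu_f=\sum_z(\ord_zf)\,q(f,z)\,e^{-(\im z)^2}\delta_z.$$

\begin{lemma}\label{pulses}
Let $q$ be a weight and $J$ a compact interval with $|J|>2|I|$. There is a morphism $\Psi_q:\BC(I)\to\BC(J)$ such that $\Psi_q(f)=\Psi_q(g)$ implies $\mu_f=\mu_g$.
\end{lemma}
\begin{proof}
Choose a filter $\psi$ with $\supp\hat\psi\subset J$ and $\hat\psi=1$ on a compact interval $J'$ with $|J'|>2|I|$. It is entire and satisfies $|\psi(z)|\le Ce^{C|\im z|}/(1+|z|^2)$. Here and below $C$ denotes constants depending only on $I$ and $\psi$. Put
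\begin{equation}\label{pulsesum}
S_f(t)=\int\psi(t-z)\,d\mu_f(z),\qquad t\in\R.
\end{equation}

\textit{Convergence.} For $k,l\in\Z$ let $Q_{k,l}=[k,k+1)+i[l,l+1)$. Let $M=M_{k,l}(f)$ be the maximum of $|f|$ on the closed disc of radius $4$ about $k+il$, attained at $w_0$. The square $Q_{k,l}$ lies in the disc of radius $6$ about $w_0$. On the disc of radius $6e$ about $w_0$ we have $|f|\le B_l:=e^{A(|l|+21)}$. If $f\not\equiv0$, Jensen's formula shows that $f$ has at most $\log(B_l/M)$ zeros in $Q_{k,l}$, counted with multiplicity. Also $|q(f,\cdot)|\le M$ on $Q_{k,l}$. Hence
$$\sum_{z\in Q_{k,l}}(\ord_zf)|q(f,z)|\le M\log(B_l/M)\le\sqrt{B_lM},$$
and, for every $f\in\BC(I)$,
\begin{equation}\label{square}
\int_{Q_{k,l}}|\psi(t-z)|\,d|\mu_f|(z)\le\frac{C\sqrt{M_{k,l}(f)}\,e^{-l^2/2}}{1+(t-k)^2}.
\end{equation}
Since $M_{k,l}(f)\le B_l$, the sum of \eqref{square} over $k,l$ converges uniformly in $f$ and locally uniformly in $t$. It is bounded by a constant $C_1$ independent of $f$ and $t$. Each function $\psi(\cdot-z)$ has spectrum in $J$, so $\Psi_q(f):=S_f/C_1$ belongs to $\BC(J)$.

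\textit{Equivariance and continuity.} The measure $\mu_{\sigma_sf}$ is the translate of $\mu_f$ by $-s$, so $S_{\sigma_sf}=\sigma_sS_f$. Let $f_j\to f$. If $f\equiv0$, then $M_{k,l}(f_j)\to0$ for all $k,l$, and \eqref{square} gives $S_{f_j}\to0$ locally uniformly. If $f\not\equiv0$, take a large disc about $0$ with no zero of $f$ on its boundary. By Hurwitz's theorem, the zeros of $f_j$ in this disc converge to those of $f$, with multiplicities. As $q$ is continuous, the contribution of the disc to \eqref{pulsesum} converges locally uniformly in $t$. By \eqref{square}, the remaining contribution is uniformly small on any given compact set of values of $t$ when the disc is large. Thus $S_{f_j}\to S_f$.

\textit{Recovery of the measure.} Suppose $S_f=S_g$ and put $\nu=\mu_f-\mu_g$. Let $h=fg$, where a factor that vanishes identically is replaced by some $e_\xi$ with $\xi\in I$. Then $h\not\equiv0$, $\spec(h)\subset I+I$, and $\nu$ is carried by the zeros of $h$. Fix such a zero $z_0$. The entire function
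$$h_0(z)=h(z)(z-z_0)^{-\ord_{z_0}h}$$
is bounded on $\R$, and it has spectrum in $I+I$ by (F2). Since $|J'|>|I+I|$, there is a nonzero filter $\chi$ with $\supp\hat\chi+I+I\subset-J'$. After a real translation of $\chi$ we have $\chi(z_0)\ne0$. The function $\theta=h_0\chi$ is integrable on $\R$ and has spectrum in $-J'$. It vanishes at every zero of $h$ except $z_0$, and $\theta(z_0)\neq0$. For $z\in\C$,
$$\int\theta(t)\psi(t-z)\,dt=\int\hat\theta(\xi)\hat\psi(-\xi)e^{2\pi i\xi z}\,d\xi=\theta(z).$$
Fubini's theorem applies because $\int|\psi(t-z)|\,d|\nu|(z)\le2C_1$. It gives
$$0=\int\theta(t)\big(S_f(t)-S_g(t)\big)\,dt=\int\theta\,d\nu=\theta(z_0)\,\nu(\{z_0\}).$$
Since $z_0$ was arbitrary, $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Put $u(f,z)=\int_0^1|f(z+s)|\,ds$, which is positive when $f\not\equiv0$. We use four weights:
\begin{align*}
q_1(f,z)&=u(f,z),&q_2(f,z)&=u(f,z)/(1+u(f,z)),\\
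q_3(f,z)&=u(f,z+i),&q_4(f,z)&=f(z+i).
\end{align*}
Apply Lemma \ref{pulses} to them, with four disjoint compact subintervals of $J$ of length greater than $2|I|$. Let $\Psi$ be the average of the four morphisms. If $\Psi(f)=\Psi(g)$, then
\begin{equation}\label{data}
(\ord_zf)\,q_j(f,z)=(\ord_zg)\,q_j(g,z)\qquad(z\in\C,\ 1\le j\le4).
\end{equation}
Assume $f\notin E(I)$. We show that $f=g$.

A zero-free entire function of exponential type has the form $\alpha e^{\lambda z}$. If it lies in $\BC(I)$, then it lies in $E(I)$. So $f\not\equiv0$ has a zero $z_0$. By \eqref{data} for $j=1$, $g\not\equiv0$ and $g$ has the same zero set. Dividing the equation for $j=1$ by that for $j=2$ gives $u(f,z)=u(g,z)$ at each zero. Hence the multiplicities agree, and $q_j(f,z)=q_j(g,z)$ at each zero for all $j$.

By Hadamard's theorem, $g(z)=\alpha e^{\lambda z}f(z)$ with $\alpha\ne0$. The function $e^{iAz}f(z)$ is nonzero and bounded in the upper half-plane. It therefore satisfies the two classical conditions
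$$\int\frac{\log|f(t)|}{1+t^2}\,dt>-\infty,\qquad\sum_{f(z)=0,\ \im z>0}\frac{\im z}{1+|z|^2}<\infty$$
(see \cite{Levin}). If $\re\lambda\ne0$, the boundedness of $g$ would make $f$ decay exponentially on a half-line, against the first condition. So $\lambda=i\tau$ with $\tau$ real, and
$$u(g,z)=|\alpha|e^{-\tau\im z}u(f,z)\qquad(z\in\C).$$
Since $u(g,\cdot)$ and $u(f,\cdot)$ agree at $z_0$ and at $z_0+i$, we get $\tau=0$. The weight $q_4$ now gives $(\alpha-1)f(z+i)=0$ at every zero $z$ of $f$. If $\alpha\ne1$, then all the points $z_0+ki$, $k\ge0$, are zeros, against the second condition. Thus $f=g$.
\end{proof}

\subsection{Separating points of $\BC(I)$ at high frequencies}
\begin{lemma}\label{tails}
For every $R>0$ the set $V_R=V\cap(R,\infty)$ is generating and has infinite measure.
\end{lemma}
\begin{proof}
Given $\xi>0$, choose an integer $p>R/\xi$ and apply the hypothesis on $V$ to $p\xi$ and $(p+1)\xi$. We see that $\{k:k\xi\in V_R\}$ has subsets with greatest common divisors $p$ and $p+1$. So $V_R$ is generating.

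Next, $[R,2R]\subset\bigcup_{k\ge1}k^{-1}V$. Therefore
$$R\le\sum_{k\ge1}\frac{|V\cap[kR,2kR]|}{k}=\int_{V_R}\ \sum_{s/(2R)\le k\le s/R}\frac1k\ ds\le2|V_R|.$$
This holds for all $R$, and $|V_R|$ is nonincreasing in $R$. Hence $|V_R|=\infty$.
\end{proof}

Let $X$ be a real flow. A \textbf{packet above} $R>0$ is a family $P=(P_n)$ of morphisms $P_n:X\to\BC(C_n)$, where the sets $C_n\subset U(F_n)\cap(R,\infty)$ are compact and all but finitely many are empty. Its \textbf{range} is the compact set $\bigcup_nC_n$. A packet \textbf{separates} $Z\subset X\times X$ if $P(x)\ne P(y)$ for all $(x,y)\in Z$. We call $Z$ \textbf{resolvable} if for every $R>0$ it is separated by a packet above $R$.

The average of finitely many packets with disjoint ranges is a packet which determines each of them. It follows that finite unions of resolvable sets are resolvable. So are their subsets, and their preimages under $\pi\times\pi$ for a morphism $\pi$.

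\begin{lemma}\label{exponentials}
Let $I\subset(0,\infty)$ be a compact interval. Every compact set $Z$ of pairs of distinct members of $E(I)$ is resolvable in the flow $\BC(I)$.
\end{lemma}
\begin{proof}
Fix $R$. The mapping $f\mapsto\exp f$, with the exponential taken pointwise, is continuous and equivariant on $\BC(I)$. For $f=\alpha e_\xi$, the Fourier transform of $\exp f$ is the measure $\sum_{k\ge0}\alpha^k\delta_{k\xi}/k!$.

The restriction of this measure to $V_R$ determines $f$. Indeed, by Lemma \ref{tails} it is zero exactly when $\alpha=0$. Otherwise its atoms generate the group $\xi\Z$, which determines $\xi$. Their masses then give $\alpha^k$ for a set of integers $k$ with greatest common divisor $1$, which determines $\alpha$.

Thus for every $(f,g)\in Z$ there are an index $n$ and a filter $\psi$ with
$$\supp\hat\psi\subset U(F_n)\cap(R,\infty),\qquad\psi*\exp f\ne\psi*\exp g.$$
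The last condition is open in $(f,g)$, so finitely many pairs $(n_j,\psi_j)$ suffice for all of $Z$. For each $n$ that occurs, choose a filter $\phi_n$ such that $\hat\phi_n$ is supported in $U(F_n)\cap(R,\infty)$ and equals $1$ on $\supp\hat\psi_j$ whenever $n_j=n$. Put $P_n(f)=(\phi_n*\exp f)/(e\|\phi_n\|_1)$ for these $n$, and $P_n=0$ otherwise. Since $\psi_j*\phi_{n_j}=\psi_j$, this packet separates $Z$.
\end{proof}

\begin{proposition}\label{resolve}
Let $I\subset(0,\infty)$ be a compact interval. Every compact set $Z$ of pairs of distinct members of $\BC(I)$ is resolvable.
\end{proposition}
\begin{proof}
Fix $R$. Since $|V_R|=\infty$, there are disjoint nondegenerate compact intervals $J_1,\dots,J_N\subset(R,\infty)$, each contained in some $U(F_n)$, with $\sum_j|J_j|>9|I|$. Choose nondegenerate compact intervals $I_j\subset(0,\infty)$ with $|I_j|\le|J_j|/9$ whose interiors cover $I$. Choose filters $\phi_j$ with $\|\phi_j\|_1\le1$ such that $\hat\phi_j$ is supported in $I_j$ and positive on its interior. By (F1), the morphisms
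$$\pi_j:\BC(I)\to\BC(I_j),\qquad\pi_jf=\phi_j*f,$$
are jointly injective. By compactness there is $\delta>0$ such that $\max_jD(\pi_jf,\pi_jg)\ge\delta$ on $Z$.

Let $\Psi_j:\BC(I_j)\to\BC(J_j)$ be given by Proposition \ref{transfer}. We regard $\Psi_j\circ\pi_j$ as a packet above $R$ with range $J_j$. A pair in $Z$ which none of these packets separates belongs to
$$Z'=\bigcup_{j=1}^N\big\{(f,g):\ \pi_jf,\pi_jg\in E(I_j),\ D(\pi_jf,\pi_jg)\ge\delta\big\}.$$
The sets $E(I_j)$ are compact, so $Z'$ is resolvable by Lemma \ref{exponentials}. Take a packet above $\max\bigcup_jJ_j$ which separates $Z'$. The average of the $N+1$ packets separates $Z$.
\end{proof}

\subsection{Embedding $(X,\R,T)$ in $\prod_nF_n$}
Assume (2) of Theorem \ref{main2}, and let $X$ be a real flow whose fixed-point set embeds in $[0,1]^m$. Let $\Omega$ be the set of pairs of distinct points of $X$ which are not both fixed.

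Every $(x,y)\in\Omega$ has a resolvable neighbourhood. To see this, suppose for instance that $x$ is not fixed. For small $t\ne0$, the point $x$ differs from $y$, $T_tx$ and $T_ty$. Choose a continuous $g:X\to[0,1]$ equal to $1$ at $x$ and to $0$ at these three points. Then $g_x-g_y$ is real and nonconstant, so its spectrum meets $(0,\infty)$. Hence there are a compact interval $I\subset(0,\infty)$ and a filter $\phi$ such that $\pi(z)=\phi*g_z$ is a morphism $X\to\BC(I)$ with $\pi(x)\ne\pi(y)$. Now apply Proposition \ref{resolve} to a small compact neighbourhood of $(\pi(x),\pi(y))$.

By second countability, $\Omega$ is covered by resolvable sets $Z_1,Z_2,\dots$. Put $R_1=1$. Choose inductively a packet $P^l$ separating $Z_l$ and a number $R_{l+1}\ge R_l+1$ such that the range of $P^l$ lies in $(R_l,R_{l+1})$.

For the fixed points, choose a set $N$ of $m$ indices $n$ with $0\in U(F_n)$. By Tietze's theorem there are continuous functions $g^n:X\to[0,1]$, $n\in N$, which separate the fixed points. Take real even filters $\phi_n$ with
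$$\|\phi_n\|_1\le1,\qquad\hat\phi_n(0)\ne0,\qquad\supp\hat\phi_n\subset U(F_n)\cap(-1,1).$$
Put $P^0_n(x)=\phi_n*g^n_x$ for $n\in N$, and $P_n^0=0$ otherwise. If $x$ is fixed and $n\in N$, then $P_n^0(x)$ is the constant $\hat\phi_n(0)g^n(x)$. So $P^0$ separates the fixed points.

By Lemma \ref{patch}, for all $n$ and all $l\ge0$ there are $c_{n,l}\in\R$ and $\epsilon_{n,l}>0$ such that $c_{n,l}+\epsilon_{n,l}\re P^l_n(x)\in F_n$ for every $x$. Define
$$\Phi_n(x)=\sum_{l=0}^\infty2^{-l-1}\big(c_{n,l}+\epsilon_{n,l}\re P_n^l(x)\big).$$
The series converges uniformly and $F_n$ is closed and convex. Thus $\Phi_n:X\to F_n$ is a morphism.

Suppose that $\Phi_n(x)=\Phi_n(y)$ for all $n$. For $l\ge1$, take a filter whose Fourier transform is supported in $(R_l,R_{l+1})$ and equals $1$ near the range of $P^l$. Its convolution with $\Phi_n(x)$ is $2^{-l-2}\epsilon_{n,l}P_n^l(x)$. Hence $P^l(x)=P^l(y)$ for all $l\ge1$, and then also $P^0(x)=P^0(y)$. The former equalities give $(x,y)\notin\Omega$, and the latter then gives $x=y$. So $(\Phi_n)$ is an embedding.\qed

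\section{Necessity of the spectral conditions}
This section proves the converse. The main point is that a single nonzero Fourier coefficient, produced by a morphism from a sufficiently flexible flow, forces a convex target to contain a small copy of a whole Bernstein space.

Let $Y$ be a compact invariant set of continuous mappings from $\R$ to a compact metric space, with the topology of locally uniform convergence. We say that $p,q\in Y$ can be \textbf{spliced} if for every $\ell>2$ and every $\omega\in\{-1,1\}^\Z$ there is $y_\omega\in Y$ which, on each interval $[j\ell+2,(j+1)\ell]$, coincides with $p$ if $\omega_j=1$ and with $q$ if $\omega_j=-1$.

\medskip

\noindent\textbf{Setting.}
In the next three lemmas $F$ is a convex flow and $\Phi:Y\to F$ is a morphism. The points $p,q\in Y$ can be spliced and have a common period $\tau>0$, and $\eta\in\tau^{-1}\Z$. We put
$$b=\frac{\Phi(p)+\Phi(q)}2,\qquad h=\frac{\Phi(p)-\Phi(q)}2,\qquad\gamma=\frac1\tau\int_0^\tau he_{-\eta},$$
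and we assume $\gamma\ne0$. Note that $b\in F$.

\begin{lemma}\label{test}
For all sufficiently small $\delta>0$ the following holds. For every complex $v\in L^1(\R)$ with $\supp\hat v\subset[-\delta,\delta]$ there is $y\in Y$ such that
$$\re\frac1\gamma\int v\,e_{-\eta}\,(\Phi(y)-b)\ge\|\re v\|_1-\frac14\|v\|_1.$$
\end{lemma}
\begin{proof}
By uniform continuity there is $r>0$ such that $|\Phi(y)(0)-\Phi(y')(0)|\le|\gamma|/16$ whenever $y=y'$ on $[-r,r]$. Choose $\ell>2$ in $\tau\N$ with $2(2r+2)/\ell\le|\gamma|/16$, and put $Q_j=[j\ell,(j+1)\ell)$. The function $|\Phi(y_\omega)-b-\omega_jh|$ is at most $2$. By equivariance, it is at most $|\gamma|/16$ on $Q_j$ outside a set of measure at most $2r+2$. Hence $w=\gamma^{-1}e_{-\eta}(\Phi(y_\omega)-b)$ satisfies
$$\|w\|_\infty\le\frac2{|\gamma|},\qquad\Big|\frac1\ell\int_{Q_j}w-\omega_j\Big|\le\frac18\quad(j\in\Z).$$
Given $v$, which we take continuous, let $\tilde v$ equal $v(j\ell)$ on $Q_j$. By (F3),
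$$\|v-\tilde v\|_1\le\ell\|v'\|_1\le2\pi\delta\ell\|v\|_1.$$
Choose $\omega$ with $\omega_j\re v(j\ell)\ge0$ for all $j$. Then $\re\int\tilde vw\ge\|\re\tilde v\|_1-\frac18\|\tilde v\|_1$, and so
$$\re\int vw\ge\|\re v\|_1-\frac18\|v\|_1-\Big(\frac2{|\gamma|}+\frac98\Big)2\pi\delta\ell\|v\|_1.$$
For small $\delta$ this is the claim, with $y=y_\omega$.
\end{proof}

\begin{lemma}\label{zero}
If $p,q$ are fixed points and $\eta=0$, then $0\in U(F)$.
\end{lemma}
\begin{proof}
Here $b$ and $h=\gamma$ are real constants, and after exchanging $p$ and $q$ we may assume $\gamma>0$. Take $\delta$ as in Lemma \ref{test}, and an even filter $\rho\ge0$ with $\int\rho=1$ and $\supp\hat\rho\subset[-\delta,\delta]$. There are $\delta'>0$ and a real even filter $\kappa$ with $\hat\kappa\hat\rho=1$ near $[-\delta',\delta']$.

Let $u\in L^1(\R)$ be real and put $v=\rho*u$. Lemma \ref{test} gives $y\in Y$ with
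$$\int u\,(\rho*\Phi(y)-b)=\int v\,(\Phi(y)-b)\ge\frac34\gamma\|v\|_1,$$
and $\rho*\Phi(y)\in F$. On the other hand, every $f\in\B([-\delta',\delta'])$ satisfies
$$\int uf=\int v\,(\kappa*f)\le\|\kappa\|_1\|v\|_1.$$
By \eqref{HB}, $b+\epsilon f\in F$ with $\epsilon=3\gamma/(4\|\kappa\|_1)$.
\end{proof}

We shall also use the following observation. For every filter $\psi$ and every $\delta>0$ there is a function $\rho$ with
\begin{equation}\label{majorant}
\rho\in L^1(\R),\qquad\rho\ge|\psi|,\qquad\supp\hat\rho\subset[-\delta,\delta].
\end{equation}
Indeed, take a large multiple of $\rho_0*(1+t^2)^{-1}$, where $\rho_0\ge0$ is a nonzero filter with spectrum in $[-\delta,\delta]$.

\begin{lemma}\label{nonzero}
Suppose $\eta>0$. If $F$ is symmetric, or if $0\in U(F)$, then $\eta\in U(F)$.
\end{lemma}
\begin{proof}
Take $\delta<\eta$ as in Lemma \ref{test}, and let $K=\pm[\eta-\delta/2,\eta+\delta/2]$. Choose a filter $\kappa$ such that $\hat\kappa$ is real, is supported in $[-\eta-\delta,-\eta+\delta]$, and equals $1$ near $K\cap(-\infty,0)$. Then $\psi=2\re\kappa$ is a real even filter with $\hat\psi=1$ near $K$.

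Let $u\in L^1(\R)$ be real and put $v=e_\eta\cdot(\kappa*u)$. For $f\in\B(K)$,
$$\int uf=\int(\psi*u)f\le2\|v\|_1.$$
The function $v$ has spectrum in $[-\delta,\delta]$, and one of $v$, $iv$ has a real part of norm at least $\|v\|_1/2$. So Lemma \ref{test} gives $g=\Phi(y)-b\in F-F$ with
$$\frac{|\gamma|}4\|v\|_1\le\Big|\int(\kappa*u)\,g\Big|\le\|\kappa\|_1\sup_{g'\in F-F}\int ug'.$$
The second inequality holds because $F-F$ is symmetric and invariant. By \eqref{HB} for $F-F$,
$$\epsilon\B(K)\subset F-F,\qquad\epsilon=|\gamma|/(8\|\kappa\|_1).$$
If $F$ is symmetric, then $F-F=2F$ and we are done.

Suppose instead that $0\in U(F)$. Then $G=F-c$ contains $\epsilon_0\B([-\delta_0,\delta_0])$ for some constant $c$ and some $\epsilon_0,\delta_0>0$. Take $\rho$ as in \eqref{majorant} for $\psi$ and $\delta_0$. Given $f\in\B(K)$, write $\epsilon f=g_1-g_2$ with $g_1,g_2\in G$. Then
$$\epsilon f=\psi*g_1-\psi*g_2=(\rho+\psi)*g_1+(\rho-\psi)*g_2-\rho*(g_1+g_2).$$
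Since $0\le\rho\pm\psi\le2\rho$ and $0\in G$, the first two terms lie in $2\|\rho\|_1G$. The term $-\rho*(g_1+g_2)$ lies in $4\|\rho\|_1\B([-\delta_0,\delta_0])\subset4\|\rho\|_1\epsilon_0^{-1}G$. By convexity, $\epsilon\B(K)\subset CG$ for a constant $C>0$. Thus $\eta\in U(F)$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{main2}]
First let $m\ge1$, and take an embedding $(\Phi_n)$ of $Y=L(\R)^m$ in $\prod_nF_n$. The fixed points of $Y$ form the cube $[-1,1]^m$, and any two of them can be spliced by linear interpolation. By Lemma \ref{zero}, $\Phi_n$ is constant on this cube unless $0\in U(F_n)$. Each $\Phi_n$ sends fixed points to constants. So if exactly $m'$ indices satisfy $0\in U(F_n)$, then $[-1,1]^m$ embeds in $[-1,1]^{m'}$, whence $m'\ge m$. This step does not use symmetry.

Now fix $\xi>0$. Let $Y$ consist of the mappings $t\mapsto e^{2\pi i\theta(t)}$, where $\theta:\R\to\R$ is Lipschitz and $\xi\le\theta'\le\xi+1$ almost everywhere. This is a compact flow without fixed points, so it has an embedding $(\Phi_n)$ in $\prod_nF_n$. The point $p=e_\xi$ can be spliced with any of its translates, because any phase difference can be made up in one unit of time.

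Suppose that the periodic function $\Phi_n(p)$ has a nonzero Fourier coefficient at a frequency $\eta=k\xi$, $k\ge1$. For $q=\sigma_{1/(2\eta)}p$, the function $\Phi_n(q)$ has the opposite coefficient. So $\gamma\ne0$, and Lemma \ref{nonzero} gives $k\xi\in U(F_n)$.

If some integer $N\ge2$ divided every $k\ge1$ with $k\xi\in\bigcup_nU(F_n)$, then all the real functions $\Phi_n(p)$ would have period $1/(N\xi)$. This contradicts injectivity, since $p$ does not have that period. Hence $\bigcup_nU(F_n)$ is generating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
If $F^\N$ is universal, the first step of the preceding proof gives $0\in U(F)$. Lemma \ref{nonzero} then applies to $F$, and the rest of that proof shows that $U(F)$ is generating. Next, (2) implies (3) by Section 5, with one factor and $m=1$. Finally, (3) implies (1) because $L(\R)^\N$ is universal, and it implies $\mdim(F)\ge\mdim(L(\R))=\infty$.
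\end{proof}

\begin{proof}[Proof of Corollaries \ref{corbern} and \ref{corsmooth}]
If $0\ne\eta\in U(F)$, then $F$ contains a function $c+\epsilon\cos2\pi\eta t$ with $\epsilon>0$. For $F=\B(K)$ or $F=\B(K)\cap L(\R)$, with $K=-K$, this shows that the open set $U(F)$ lies in $K$. Conversely $\operatorname{int}K\subset U(F)$ by (F3). So $U(F)=\operatorname{int}K$, and Corollary \ref{corbern} follows from Theorem \ref{main2}.

The set $F$ of Corollary \ref{corsmooth} is a symmetric convex flow by the Arzel\`a--Ascoli theorem. If $M_j^{1/j}\to\infty$, then $\inf_jM_j(2\pi c)^{-j}>0$ for every $c>0$, and (F3) gives $U(F)=\R$. Otherwise the cosines above show that $2\pi|\eta|\le\liminf_jM_j^{1/j}<\infty$ on $U(F)$, and a bounded set is not generating.
\end{proof}

\section{Further remarks}
We end with examples, and with a discussion of the hypotheses and the scope of the results.

\begin{remark}\label{examples}
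For $\alpha,\beta>0$, the product in Theorem \ref{jqt} is universal exactly when $\alpha<\beta$. Indeed, if $\beta\le\alpha$, then no positive multiple of $\xi=\alpha$ is an interior point of one of its bands.

Next let $\beta>0$ and $K_n=[-1/n,1/n]\cup\pm[a_n,a_n+\beta]$, $n\ge2$. If $a_n=n^{3/2}$, then $\prod_n\B(K_n)$ is universal. Indeed, for every $\xi>0$ and every integer $N\ge2$ the sequence $n^{3/2}$ is equidistributed modulo $N\xi$. So some interval $(a_n,a_n+\beta)$ contains a point $k\xi$ with $k\equiv1\pmod N$. If $a_n=n^2$ and $\beta\le1$, then the product is not universal, as $\xi=1$ shows.
\end{remark}

\begin{remark}
The exceptional set in Proposition \ref{transfer} cannot be removed. If $0<\min J\le\max J<\min I$, then for $\xi\in I$ the only $1/\xi$-periodic member of $\BC(J)$ is $0$. Every morphism $\BC(I)\to\BC(J)$ therefore sends all of $E(I)$ to $0$.
\end{remark}

\begin{remark}\label{symmetry}
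Symmetry is needed for $(1)\Rightarrow(2)$ in Theorem \ref{main2}. We construct a convex flow $F$ with $U(F)\subset[-1,1]$ such that $F\times\B([-1,1])^\N$ is universal. Let
$$G=\{f\in L(\R):\spec(f)\cap(-1,1)=\emptyset\}.$$
By Theorem \ref{main2}, $G\times\B([-1,1])^\N$ is universal, so it suffices to embed $G$ in such an $F$.

Let $(I_j)$ list the nondegenerate compact intervals in $(1,\infty)$ with rational endpoints, each infinitely often. We construct numbers $1>\delta_1>\delta_1'>\delta_2>\delta_2'>\dots>0$, real filters $u_j$ with spectrum in $\pm I_j$ and $\|u_j\|_1=1$, morphisms $H_j:G\to\B(\pm[\delta_j',\delta_j])$ and constants $C_j>0$ such that
\begin{equation}\label{quadratic}
(u_j*f)^2\le C_jH_j(f)+j^{-2}\qquad(f\in G).
\end{equation}
Given $\delta_j$, take a filter $\psi$ with $\hat\psi=1$ near $\pm I_j$. By \eqref{majorant}, there is an integrable $\rho\ge\|\psi\|_1|\psi|$ with spectrum in $[-\delta_j,\delta_j]$. Let $u$ be a real filter with spectrum in $\pm I_j$, and write $g=u*f$. Then $g^2=|\psi*g|^2\le\rho*g^2$ by the Cauchy--Schwarz inequality.

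Fix a real even filter $\kappa$ with $\hat\kappa=1$ near $0$, and put $\kappa_r=r^{-1}\kappa(\cdot/r)$. For an interval $Q$ of length $r$, Plancherel's theorem applied to $f1_Q$ and the decay of $u$ give $\|g\|_{L^2(Q)}\le\|\hat u\|_\infty\sqrt r+O_u(1)$. Hence
$$\limsup_{r\to\infty}\sup_{f\in G}\|\kappa_r*g^2\|_\infty\le C_\kappa\|\hat u\|_\infty^2.$$
The ratio $\|\hat u\|_\infty/\|u\|_1$ can be made arbitrarily small: a sum of $N$ widely and equally spaced translates of one filter, with Rudin--Shapiro signs, has ratio $O(N^{-1/2})$. So we can choose $u=u_j$ and $r$ with $\|\rho*\kappa_r*g^2\|_\infty\le j^{-2}$ for all $f\in G$. Then $C_jH_j(f)=\rho*g^2-\rho*\kappa_r*g^2$ has the required properties, for large $C_j$ and small $\delta_j'$.

The morphism $\Phi(f)=f/2+\sum_j2^{-j-1}H_j(f)$ is injective, since the series has spectrum in $[-\delta_1,\delta_1]$. Its image is a uniformly Lipschitz subset of $C(\R)$, so its closed convex hull $F$ is a convex flow. Let $\phi_j$ be a real even filter such that $\hat\phi_j=1$ near $\pm[\delta_j',\delta_j]$ and $\supp\hat\phi_j$ lies in $\{0<|\xi|<1\}$ and misses the other bands $\pm[\delta_k',\delta_k]$. From \eqref{quadratic} and the inequality $2s\le1/j+js^2$ we get
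$$4\,u_j*w\le2/j+jC_j2^{j+1}\,\phi_j*w$$
for all $w\in\Phi(G)$, and hence for all $w\in F$.

Suppose that $U(F)$ meets $(1,\infty)$. Then $c+\epsilon\B(K)\subset F$ for a symmetric compact set $K\subset\{|\xi|>1\}$ whose interior contains one of the listed intervals $I$. The last inequality gives $u_j*f\le1/(2\epsilon j)$ for all $f\in\B(K)$. Fix a real even filter $\chi$ with $\hat\chi=1$ near $\pm I$ and $\supp\hat\chi\subset K$. Whenever $I_j=I$, the function $f=\chi*\operatorname{sgn}u_j(-\cdot)/\|\chi\|_1$ lies in $\B(K)$ and satisfies $u_j*f(0)=1/\|\chi\|_1$. This is a contradiction for large $j$.
\end{remark}

\begin{remark}
The embedding in Theorem \ref{main1} is given by a formula. The embedding in Theorem \ref{main2} uses neither local sections nor the Baire category theorem, but it involves choices made by compactness. When condition (2) fails, Theorem \ref{main2} does not say which individual flows still embed. For a single space $\B([-c,c])$, that is the embedding problem for flows discussed in \cite{GJ2}, which we do not address.
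\end{remark}

\end{document}
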